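# A converse to Zheng's theorem: parallel tempering versus simulated tempering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng proved that rapid mixing of parallel tempering implies rapid mixing of simulated tempering. The converse has been open. We prove it for Gibbs distributions with bounded adjacent density ratios, losing only a constant factor in the continuous-time spectral gap. Nothing is assumed about the modes or the local dynamics. The converse fails if either the Gibbs form or the bound on the ratios is dropped. Combined with Schweizer's method of controlling Feynman–Kac propagators by local mixing, the comparison gives a relaxation-time bound for parallel tempering that is linear in the mass gain of the modes and independent of their number.

## 1. The problem and the results

### 1.1 The two chains

Let $L\ge1$ and $N=L+1$. Let $\mu_0,\dots,\mu_L$ be probability measures on $X$ with positive densities $p_k$ with respect to a measure $\lambda$. Level $k$ carries a $\mu_k$-reversible local dynamics with Dirichlet form $\mathcal E_k$. This may be a Markov kernel $T_k$ run at rate one, or a diffusion. The letters $c,C$ denote positive absolute constants.

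*Simulated tempering* (ST) has a single replica. It runs the local dynamics at its current level and proposes each neighbouring level at rate one, with Metropolis acceptance and exact normalising constants. For $h=(h_0,\dots,h_L)$ put
$$
D_{\rm ST}(h)=\sum_{k=0}^L\mathcal E_k(h_k)+\sum_{k=1}^L\int (h_k-h_{k-1})^2\,(p_{k-1}\wedge p_k)\,d\lambda,
$$
$$
\gamma_{\rm ST}=\inf_h\frac{D_{\rm ST}(h)}{\min_{b\in\mathbb R}\sum_k\mu_k((h_k-b)^2)},
\qquad
\gamma_1=\inf_h\frac{D_{\rm ST}(h)}{\sum_k\operatorname{Var}_{\mu_k}(h_k)} .
$$
Then $\gamma_{\rm ST}$ is the spectral gap of ST, and $\gamma_1\ge\gamma_{\rm ST}$.

*Parallel tempering* (PT, also called swapping or replica exchange) has one replica at each level and needs no normalising constants. Its stationary law is $\pi=\bigotimes_k\mu_k$, with density $p$. All local dynamics run simultaneously, and each swap $\tau_k$ of coordinates $k-1,k$ is proposed at rate one. Its gap is $\gamma_{\rm PT}=\inf_f D_{\rm PT}(f)/\operatorname{Var}_\pi f$, where
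$$
D_{\rm PT}(f)=\sum_{k=0}^L\pi\big[\mathcal E_k(x_k\mapsto f(x))\big]+D_{\rm sw}(f),
$$
$$
D_{\rm sw}(f)=\frac12\sum_{k=1}^L\int(f-f\circ\tau_k)^2\,\big(p\wedge (p\circ\tau_k)\big)\,d\lambda^{\otimes N}.
$$
The discrete-time chains of [BR] have gaps comparable to $\gamma_{\rm ST}$ and $\gamma_{\rm PT}/L$.

A *Gibbs ladder* is a family $p_k\propto e^{-\beta_kH}$ with $\beta_0<\dots<\beta_L$ and $H$ bounded. Its *mesh* is $\max_k(\beta_k-\beta_{k-1})\operatorname{osc}H$, where $\operatorname{osc}=\sup-\inf$. The usual ladder for $n$ spins has $\operatorname{osc}H=O(n)$ and about $n$ equally spaced levels [MZ, BR], so its mesh is $O(1)$.

### 1.2 Previous results

**Comparison of the chains.** Zheng [Z] bounded the ST gap below in terms of the PT gap, $L$, and the overlap of adjacent levels. Bhatnagar and Randall [BR, §3.2] write: "Zheng proved that fast mixing of the swapping chain implies fast mixing of the tempering chain. The converse result is not known."

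**PT under local mixing.** Fix a partition of $X$ into $M$ modes $F$, and put
$$B=\min_F\prod_k\min\{1,\mu_{k-1}(F)/\mu_k(F)\}.$$
Let $\alpha$ be the overlap of adjacent levels within modes. Let $g$ be the smallest within-mode gap times the between-mode gap at level $0$. Extending [MZ], Woodard, Schmidler and Huber [WSH1], and then Lee and Shen [LS], bounded the discrete-time PT gap below by, respectively,
$$
\frac{c\,\alpha^2B^{M+3}g}{M^3L^4}
\qquad\text{and}\qquad
\frac{c\,\alpha^2B^{O(\log L)}g}{M^3L^{3+2\log_23}} .\tag{1}
$$
Neither bound is polynomial when $M$, $L$ and $1/B$ grow polynomially. Lee and Shen also showed that an exponent growing with $L$ is needed in their generality.

Other work covers low-temperature double wells [So], mixtures with constants exponential in the dimension [DT], and families whose partition functions satisfy a moment condition [Ru]. The last includes tailored ladders for the Potts model and for two Gaussians. For ST, Ge, Lee and Risteski [GLR] have fully polynomial bounds for mixtures of translates of a strongly log-concave density.

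**Sequential Monte Carlo.** Schweizer [S] analysed a different particle system in two steps. He reduced it to the stability of one-particle Feynman–Kac propagators. He then derived that stability from mixing within increasingly fine partitions and a bound on the mass any cell gains. The number of modes never enters. We carry this plan over to PT: the second step uses his propagators directly, while the first needs a new argument.

### 1.3 New results

**Theorem 1 (the converse).** For every Gibbs ladder of mesh at most $\delta$, where $\delta\ge1$, and all local dynamics,
$$
\gamma_{\rm PT}\ge e^{-C\delta}\,\gamma_{\rm ST}.
$$
More precisely,
$$
e^{-C\delta}\min\{\gamma_1,L^{-2}\}\le\gamma_{\rm PT}\le2\gamma_1. \tag{2}
$$
If the $\beta_k$ are equally spaced, the minimum can be replaced by $\gamma_1$.

Suppose $X$ is finite, $\delta=O(\log n)$, and $L$ and $\max_{k,x}\log(1/\mu_k(x))$ are polynomial in $n$. By the standard inequalities between gap and mixing time, polynomial mixing of ST then implies polynomial mixing of PT from every starting state. Inequality (2) is an analogue, up to constants, of Aldous' spectral gap identity for the interchange process [CLR].

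**Theorem 2 (local mixing).** Take a Gibbs ladder of mesh at most $\delta$, where $\delta\ge1$. Let $\mathcal F_0\subset\dots\subset\mathcal F_L$ be $\sigma$-fields, for example those of increasingly fine partitions, with $\mathcal F_0$ trivial. Suppose that for some $t_*\ge1$ and all $k,h$,
$$
\mu_k\big((h-\mu_k(h\mid\mathcal F_k))^2\big)\le t_*\,\mathcal E_k(h).
$$
Define the mass gain $A=\sup\{\mu_k(F)/\mu_j(F):j\le k,\ F\in\mathcal F_j,\ \mu_j(F)>0\}$. Then
$$
\gamma_{\rm PT}\ge\frac{e^{-C\delta}}{A\,t_*L^2}.
$$
Conversely, if $A>2$ and $\mathcal E_k(1_F)=0$ for all $k$ and $F\in\mathcal F_k$, then $\gamma_{\rm PT}\le8e^\delta/A$.

In the setting of (1) we have $A\le1/B$. We may take $t_*\le C/g$, by the decomposition theorem [WSH1, Theorem 5.2] at level $0$. So for Gibbs ladders of bounded mesh, both bounds in (1) improve to
$$
c\,Bg/L^3 .
$$
This also covers the kernel $QTQ$ of [WSH1], built from lazy swap and update kernels, because
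$$\mathcal E_{QTQ}(f)\ge\mathcal E_Q(f)+\mathcal E_T(Qf)\ge\tfrac13\big(\mathcal E_Q(f)+\mathcal E_T(f)\big).$$

**Corollary 3 (replica exchange Langevin).** Let $V:\mathbb R^d\to[0,\infty)$ be convex with $V(0)=0$. Put $H(x)=-\log\sum_i\omega_ie^{-V(x-a_i)}$, where $|a_i|\le D$, $\omega_i\ge\omega>0$ and $\sum_i\omega_i=1$. Let $X$ be the centred ball of radius $R\ge\max\{1,(2d+1)D\}$, with Lebesgue measure. Take $L\ge\max_{|x|\le2R}V(x)$, $\beta_k=k/L$ and $\mathcal E_k(h)=\mu_k(|\nabla h|^2)$. Then
$$\gamma_{\rm PT}\ge c\,\omega^2/(R^2L^2).$$

For standard Gaussian components, this relaxation time is polynomial in the dimension, the separation and $1/\omega$, for any number of components.

The last two results concern ladders outside the range of Theorem 1.

**Corollary 4 (subdivision).** Take a Gibbs ladder of mesh at most $n\in\mathbb N$ with ST gap $\gamma_{\rm ST}$. Divide each $[\beta_{k-1},\beta_k]$ into $n$ equal parts, and use any local dynamics, or none, at the new levels. Then PT on the new ladder has gap at least $c\,\gamma_{\rm ST}^2/n^2$.

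**Theorem 5 (the unrestricted converse is false).** For all large $L$ there are families on $N^2$ points, with all overlaps $\int p_{k-1}\wedge p_k\,d\lambda\ge c$, such that
$$
\gamma_{\rm ST}\ge cL^{-8},\qquad\gamma_{\rm PT}\le L^{-c\log L/\log\log L}.
$$
The family can be chosen to be either

- (a) an equally spaced Gibbs ladder, of mesh $L$; or
- (b) a family with $e^{-2}\le p_k/p_{k-1}\le e^2$.

## 2. Proof of Theorem 1

The test function $h_k\equiv k$ gives $\gamma_{\rm ST}\le12/L^2$. Hence (2) implies the first assertion.

For the upper bound in (2), take $f(x)=\sum_kh_k(x_k)$. Its variance is $\sum_k\operatorname{Var}_{\mu_k}h_k$, and its local terms are $\mathcal E_k(h_k)$. With $g=h_k-h_{k-1}$, its $k$-th swap term is
$$
\frac12\iint(g(z)-g(z'))^2\min\{p_{k-1}(z)p_k(z'),\,p_k(z)p_{k-1}(z')\}\le2\int g^2\,(p_{k-1}\wedge p_k).
$$
Thus $\gamma_{\rm PT}\le2\gamma_1$.

For the lower bound, we show that PT can resample coordinate $k$ whenever a certain random walk, built from the energies, is near its maximum at time $k$. We then prove that this constrained resampling has a constant spectral gap. Constrained Poincaré inequalities of this general kind occur for kinetically constrained models [CMRT].

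Let $x\sim\pi$, and let $x^k$ be $x$ with $x_k$ replaced by an independent copy $x_k'$. Write $\nabla_kF=F(x)-F(x^k)$. A function written without an argument is evaluated at $x$.

### 2.1 A tagged replica

For $y\in X^L$ and $0\le k\le L$ put
$$
w_k(y)=\prod_{i\le k}p_{i-1}(y_i)\prod_{i>k}p_i(y_i).
$$
Inserting $z$ into $y$ at level $k$ gives a configuration of density $w_k(y)p_k(z)$. Define $c_k(x)=\min_jw_j(y)/w_k(y)$, where $y$ is $x$ with $x_k$ deleted.

**Lemma 6.** $\displaystyle\gamma_1\sum_{k=0}^L\mathbb E[c_k(\nabla_kf)^2]\le4D_{\rm PT}(f)$.

*Proof.* Put $h^y_k(z)=f(y_1,\dots,y_k,z,y_{k+1},\dots,y_L)$ and $w_*=\min_jw_j$. Multiply the inequality
$$\gamma_1\sum_k\operatorname{Var}_{\mu_k}(h_k^y)\le D_{\rm ST}(h^y)$$
by $w_*(y)$ and integrate over $y$. The left side becomes $\frac{\gamma_1}2\sum_k\mathbb E[c_k(\nabla_kf)^2]$.

Since $w_*\le w_k$, the local terms on the right are at most those of $D_{\rm PT}(f)$. Inserting $z$ at levels $k-1$ and $k$ gives two configurations related by $\tau_k$. Both have density at least $w_*(y)(p_{k-1}\wedge p_k)(z)$. So the remaining terms sum to at most $2D_{\rm sw}(f)$. ∎

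### 2.2 The weights form a random walk of bounded total variance

Rescale so that $0\le H\le1$ and $\Delta_k:=\beta_k-\beta_{k-1}\le\delta$. Set $\Delta_0=\Delta_{L+1}=0$. Let $p_\beta$ be the Gibbs density at $\beta$, let $\bar H(\beta)$ be its mean energy, and put $\bar H_k=\bar H(\beta_k)$. Recall that $\bar H'(\beta)=-\operatorname{Var}_\beta H$. Define
$$
\xi_k=\Delta_k(\bar H_k-H(x_k)),\qquad u_k=\Delta_k(H(x_{k-1})-H(x_k)),
$$
$$
S_k=\sum_{i=1}^k\xi_i,\qquad U_k=\sum_{i=1}^ku_i,\qquad d_k=\max_{0\le j\le L}S_j-S_k,
$$
and $v_k(z)=\max\{\Delta_k,\Delta_{k+1}\}\,(\bar H_k-H(z))$. Oscillations of $S$ and $U$ are taken over $0\le k\le L$.

**Lemma 7.**

1. $-\log c_k\le d_k+\operatorname{osc}U+\delta$.
2. $|v_k|\le\delta$ and $\sum_k\mu_k(v_k^2)\le6\delta^2$.
3. For all $j$, both $|\nabla_kS_j|$ and $|\nabla_kU_j|$ are at most $s_k:=|v_k(x_k)|+|v_k(x_k')|$.

*Proof.* (1) We have $\log(p_{i-1}/p_i)=\Delta_i(H-\bar H_i)-r_i$, where
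$$
r_i=\int_{\beta_{i-1}}^{\beta_i}(\bar H(\beta)-\bar H_i)\,d\beta\in[0,\delta(\bar H_{i-1}-\bar H_i)].
$$
In particular $\sum_ir_i\le\delta$. Also $w_i/w_{i-1}=(p_{i-1}/p_i)(y_i)$, with $y_i=x_{i-1}$ for $i\le k$ and $y_i=x_i$ for $i>k$. Therefore
$$
\log\frac{w_k}{w_j}=
\begin{cases}
S_j-S_k+\sum_{k<i\le j}r_i,&j>k,\\
S_j-S_k-\sum_{j<i\le k}r_i+U_k-U_j,&j<k.
\end{cases}
$$

(2) If $|\beta-\beta_k|\le1$ then $p_k\le e\,p_\beta$, so $\operatorname{Var}_{\mu_k}H\le-e\bar H'(\beta)$. Integrating over $[\beta_k-\Delta_k/\delta,\beta_k]$ gives
$$\Delta_k^2\operatorname{Var}_{\mu_k}H\le e\delta^2(\bar H_{k-1}-\bar H_k).$$
Likewise $\Delta_{k+1}^2\operatorname{Var}_{\mu_k}H\le e\delta^2(\bar H_k-\bar H_{k+1})$. Both sums telescope, and $2e<6$.

(3) If $H(x_k)$ increases by $\eta$, then $S_j$ changes by $0$ or $-\Delta_k\eta$. Similarly $U_j$ changes by $0$, $-\Delta_k\eta$ or $(\Delta_{k+1}-\Delta_k)\eta$. ∎

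### 2.3 Swaps control $U$

For equal spacing, $U_k=\Delta_1(H(x_0)-H(x_k))$, so $\operatorname{osc}U\le\delta$ everywhere. For general spacing we use the following lemma.

**Lemma 8.** Suppose $\pi(f^2)=1$ and $D_{\rm sw}(f)\le L^{-2}$. Then the probability measure $\rho=f^2\pi$ satisfies $\rho(\operatorname{osc}U)\le33\delta$.

*Proof.* Let $\Pi_k$ be conditional expectation under $\pi$ given the orbit $\{x,\tau_kx\}$. Then
$$
\|f-\Pi_kf\|_2^2=\frac12\int(f-f\circ\tau_k)^2\,\frac{p\,(p\circ\tau_k)}{p+p\circ\tau_k},
$$
which is at most the $k$-th term of $D_{\rm sw}(f)$.

Let $\mathcal P$ be the set of even, or of odd, indices in $\{1,\dots,L\}$. The projections $\Pi_k$, $k\in\mathcal P$, commute. Their product $\Pi$ therefore satisfies
$$\|f-\Pi f\|_2^2\le\sum_{k\in\mathcal P}\|f-\Pi_kf\|_2^2\le L^{-2}.$$
Hence $\|f^2-(\Pi f)^2\|_1\le2/L$. For bounded $F$ we have $\pi((\Pi f)^2F)=\pi((\Pi f)^2\,\Pi F)$, and so
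$$
|\rho(F)-\rho(\Pi F)|\le4\|F\|_\infty/L.\tag{3}
$$

Put $b_k=H(x_{k-1})-H(x_k)$, so that $u_k=\Delta_kb_k$ and $p(x)/p(\tau_kx)=e^{u_k}$. Under $\Pi(x,\cdot)$, the variables $b_k$, $k\in\mathcal P$, are independent and have fixed absolute values. The conditional mean of $b_k$ is $\bar b_k=|b_k|\tanh(|u_k|/2)\ge0$. Since $|u|\le\sinh|u|$, the conditional variance of $u_k$ is
$$
\frac{u_k^2}{\cosh^2(u_k/2)}\le2|u_k|\tanh(|u_k|/2)\le2\delta\bar b_k .
$$

Let $W_{\mathcal P}=\sum_{k\in\mathcal P}\bar b_k$. Apply (3) to $\sum_{k\in\mathcal P}b_k$ for both parities. Since $\sum_{k=1}^Lb_k\le1$ by telescoping, we obtain $\rho(W_{\rm even}+W_{\rm odd})\le5$.

Let $F_{\mathcal P}\le\delta|\mathcal P|$ be the oscillation of the partial sums of $(u_k)_{k\in\mathcal P}$, including the empty sum. Doob's $L^2$ inequality gives
$$
\Pi F_{\mathcal P}\le\delta W_{\mathcal P}+4\sqrt{2\delta W_{\mathcal P}}\le5\delta W_{\mathcal P}+2 .
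$$
Finally $\operatorname{osc}U\le F_{\rm even}+F_{\rm odd}$, so (3) yields $\rho(\operatorname{osc}U)\le4\delta+25\delta+4\le33\delta$. ∎

### 2.4 The constrained Poincaré inequality

Assume $\gamma_1>0$. Let $\pi(f)=0$, $\pi(f^2)=1$ and $\rho=f^2\pi$. For general spacing we may assume $D_{\rm sw}(f)\le L^{-2}$, since otherwise $D_{\rm PT}(f)$ already satisfies the required bound. For either kind of spacing, then, $\rho(\operatorname{osc}U)\le33\delta$.

Let $\varepsilon\le1/4$ be an absolute constant, chosen at the end. The constants $C$ below do not depend on it. **From now on, divide $\xi,S,U,d,v,s$ by $\delta/\varepsilon$, keeping the same names.** Then
$$
|v_k|\le\varepsilon,\qquad|\xi_k|\le s_k\le2\varepsilon,\qquad\sum_k\mu_k(v_k^2)\le6\varepsilon^2,\qquad\rho(\operatorname{osc}U>1)\le33\varepsilon.\tag{4}
$$
Put
$$
I_k=1\{d_k\le5,\ \operatorname{osc}U\le5\},\qquad J=\sum_{k=0}^L\mathbb E[I_k(\nabla_kf)^2].
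$$
Lemmas 6 and 7(1) give
$$
\gamma_1J\le4e^{11\delta/\varepsilon}D_{\rm PT}(f).\tag{5}
$$
It remains to prove $J\ge c$. We may assume $J\le1$.

**Step 1: quadratic variation.** The configuration $x^k$ has law $\pi$ and is independent of $x_k$. Using $f(x)^2\le2f(x^k)^2+2(\nabla_kf)^2$, we get
$$
\mathbb E[I_kf^2v_k(x_k)^2]\le2\mu_k(v_k^2)+2\varepsilon^2\,\mathbb E[I_k(\nabla_kf)^2].
$$
Also $\mathbb E[f^2v_k(x_k')^2]=\mu_k(v_k^2)$. Hence
$$
\sum_k\mathbb E[I_kf^2s_k^2]\le36\varepsilon^2+4\varepsilon^2J\le40\varepsilon^2.\tag{6}
$$

**Step 2: a large oscillation is visible near the maximum.** Fix a smooth nondecreasing $\Psi$ with $\Psi=0$ on $(-\infty,1]$ and $\Psi=1$ on $[2,\infty)$. Let $\varphi=1-\Psi$. For $0\le k\le L$ define
$$
P_k^+=\Big(1-\max_jS_j+\max_{j\le k}S_j\Big)_+,\qquad
P_k^-=\Big(1+\min_jS_j-\min_{j\le k}S_j\Big)_+,
$$
and set $P^\pm_{-1}=0$. Both sequences are nondecreasing and end at $P_L^\pm=1$.

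If $P^+$ increases at $k$, then $d_k<1$ and $\Psi(d_k)=0$. If $P^-$ increases at $k$, then $d_k>\operatorname{osc}S-1$. Put $a_k=P_k^--P_k^+$, so that $a_{-1}=a_L=0$. Summation by parts gives
$$
1\{\operatorname{osc}S\ge3\}\le\sum_{k=0}^L\Psi(d_k)(a_k-a_{k-1})=\sum_{k=1}^La_{k-1}\big(\Psi(d_{k-1})-\Psi(d_k)\big).
$$
Since $d_{k-1}=d_k+\xi_k$, multiplying by $\varphi(\operatorname{osc}U)$ yields
$$
1\{\operatorname{osc}S\ge3,\ \operatorname{osc}U\le1\}\le\sum_{k=1}^L\theta_k\xi_k,\tag{7}
$$
where
$$
\theta_k=\varphi(\operatorname{osc}U)\,a_{k-1}\int_0^1\Psi'(d_k+t\xi_k)\,dt .
$$

Each factor of $\theta_k$ is bounded by $C$ and is a $C$-Lipschitz function of $(S,U)$ in the supremum norm. So $|\theta_k|\le C$, and $|\nabla_k\theta_k|\le Cs_k$ by Lemma 7(3).

Moreover, $\theta_k\ne0$ forces $d_k\le2+\varepsilon$ and $\operatorname{osc}U\le2$. Resampling $x_k$ changes these two quantities by at most $4\varepsilon$. Thus $\theta_k(x)=\theta_k(x^k)=0$ unless $I_k(x)=1$.

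**Step 3: integration by parts.** The variable $\xi_k$ is centred and independent of $x^k$. Therefore
$$
\begin{aligned}
\mathbb E[f^2\theta_k\xi_k]&=\mathbb E[\xi_k\nabla_k(f^2\theta_k)]\\
&\le C\,\mathbb E\big[I_ks_k\big(f^2s_k+2|f||\nabla_kf|+(\nabla_kf)^2\big)\big]\\
&\le C\,\mathbb E\big[I_k\big(f^2s_k^2+(\nabla_kf)^2\big)\big].
\end{aligned}
$$
Summing over $k$ and using (6) and (7),
$$
\rho(\operatorname{osc}S\ge3,\ \operatorname{osc}U\le1)\le C(\varepsilon^2+J).\tag{8}
$$

**Step 4: localisation.** Let $\chi=\varphi(\operatorname{osc}U)\,\varphi(\operatorname{osc}S-2)$. It equals $1$ when $\operatorname{osc}U\le1$ and $\operatorname{osc}S\le3$. By (4) and (8),
$$
\|(1-\chi)f\|_2^2\le C(\varepsilon+J).
$$
As in Step 2, $|\nabla_k\chi|\le Cs_k$, and $\chi(x)=\chi(x^k)=0$ unless $I_k(x)=1$. Hence
$$|\nabla_k(\chi f)|\le CI_k(|f|s_k+|\nabla_kf|).$$
The Efron–Stein inequality and (6) give
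$$
\operatorname{Var}_\pi(\chi f)\le\tfrac12\sum_k\mathbb E[(\nabla_k(\chi f))^2]\le C(\varepsilon^2+J).
$$
Consequently
$$
1=\operatorname{Var}_\pi f\le2\operatorname{Var}_\pi(\chi f)+2\|(1-\chi)f\|_2^2\le C_0(\varepsilon+J)
$$
for an absolute constant $C_0\ge2$. Choose $\varepsilon=1/(2C_0)$. Then $J\ge1/(2C_0)$, and (5) completes the proof of Theorem 1. ∎

## 3. Feynman–Kac propagators and local mixing

Consider a Gibbs ladder of mesh at most $\delta$, so that $e^{-\delta}\le p_k/p_{k-1}\le e^\delta$. Let $K_k$ be $\mu_k$-reversible Markov operators with $K_0h=\mu_0(h)$. Schweizer's propagators [S] are
$$
q_{k-1,k}h=\frac{p_k}{p_{k-1}}K_kh,\qquad q_{j,k}=q_{j,j+1}\cdots q_{k-1,k},\qquad q_{k,k}=\mathrm{id}.
$$
Write $\|\cdot\|_k$ for the norm of $L^2(\mu_k)$, and $\|q_{j,k}\|$ for the operator norm from $L^2(\mu_k)$ to $L^2(\mu_j)$. These norms control the asymptotic variance of sequential Monte Carlo. They also control tempering.

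**Lemma 9.** If $h=(h_k)$ satisfies $\|h_k-K_kh_k\|_k^2\le t_*\mathcal E_k(h_k)$ for all $k$, then
$$
\sum_k\|h_k-\mu_0(h_0)\|_k^2\le(t_*+e^\delta)\,D_{\rm ST}(h)\sum_{j\le k}\|q_{j,k}\|^2 .
$$

*Proof.* By reversibility, the adjoint of $q_{j,k}$ is $q_{j,k}^*=K_k\cdots K_{j+1}$. Put $r_0=h_0-K_0h_0$ and $r_j=h_j-K_jh_{j-1}$ for $j\ge1$. Telescoping gives
$$
h_k-\mu_0(h_0)=\sum_{j\le k}q_{j,k}^*r_j.\tag{9}
$$
For $j\ge1$ we have $\|r_j\|_j\le\|h_j-K_jh_j\|_j+\|h_j-h_{j-1}\|_j$ and $p_j\le e^\delta(p_{j-1}\wedge p_j)$. Hence $\sum_j\|r_j\|_j^2\le(t_*+e^\delta)D_{\rm ST}(h)$. Apply Cauchy–Schwarz to (9) and sum over $k$. ∎

**Proof of Theorem 2.** Take $K_k=\mu_k(\cdot\mid\mathcal F_k)$. Because the $\sigma$-fields increase, $q_{j,k}^*r=K_{j+1}r$ for $j<k$. This function is $\mathcal F_{j+1}$-measurable, so
$$
\|q_{j,k}^*r\|_k^2\le A\|K_{j+1}r\|_{j+1}^2\le Ae^\delta\|r\|_j^2 .\tag{10}
$$
Lemma 9 gives $\gamma_{\rm ST}^{-1}\le(t_*+e^\delta)e^\delta AN^2$. Theorem 1 now gives the lower bound.

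For the converse, take $j<k$ and $F\in\mathcal F_j$ with $\mu_k(F)>2\mu_j(F)$. Then $j\ge1$ and $\mu_j(F)<1/2$. The test function $h_i=1_F1\{i\ge j\}$ has $D_{\rm ST}(h)\le\mu_j(F)$.

If $\mu_k(F)\le1/2$, then $\operatorname{Var}_{\mu_k}1_F\ge\mu_k(F)/2$. Otherwise some $i\in[j,k)$ has $e^{-\delta}/2\le\mu_i(F)\le1/2$. In both cases $\sum_i\operatorname{Var}_{\mu_i}h_i\ge e^{-\delta}\mu_k(F)/4$. Thus
$$\gamma_{\rm PT}\le2\gamma_1\le8e^\delta\mu_j(F)/\mu_k(F).$$
Optimising over $j,k,F$ finishes the proof. ∎

**Proof of Corollary 3.** Following [GLR], we compare the tempered mixture with the mixture of tempered components. Define a ladder on pairs $(x,i)$ by
$$\hat\mu_k(dx,i)\propto\omega_ie^{-\beta_kV(x-a_i)}\,dx.$$
Both this ladder and the original one have mesh at most $1$. For $0\le\beta\le1$,
$$
\sum_i\omega_ie^{-\beta V(x-a_i)}\le e^{-\beta H(x)}\le\max_ie^{-\beta V(x-a_i)}\le\omega^{-1}\sum_i\omega_ie^{-\beta V(x-a_i)}.
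$$
So the $x$-marginal of $\hat\mu_k$ lies between $\omega\mu_k$ and $\omega^{-1}\mu_k$.

Each integral $\int_Xe^{-\beta V(x-a_i)}dx$ lies between the integrals of $e^{-\beta V}$ over the centred balls of radii $R-D$ and $R+D$. Since $V$ is nondecreasing along rays from $0$, these differ by a factor of at most $((R+D)/(R-D))^d\le e$. So the label $i$ has probability between $\omega_i/e$ and $e\omega_i$ at every level. If $\mathcal F_k$ is generated by the label for $k\ge1$, then $A\le e^2$.

A log-concave probability measure on a ball of radius $R$ has Poincaré constant at most $CR^2$ [Bo]. Thus functions $h_k$ of $x$ alone satisfy the hypothesis of Lemma 9 for $\hat\mu$, with $t_*=CR^2$. This includes level $0$, where $x$ is uniform. Lemma 9, inequality (10) and the comparison of marginals give $\gamma_{\rm ST}\ge c\,\omega^2/(R^2L^2)$. Apply Theorem 1. ∎

## 4. Proof of Corollary 4

Write $\gamma=\gamma_{\rm ST}$, which we may assume positive, and $\alpha=\min_k\int p_{k-1}\wedge p_k\,d\lambda\le1$. The test functions $h_j=1\{j\ge k\}$ give $\gamma\le2\alpha$.

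For each $z$, the map $\beta\mapsto\log p_\beta(z)$ is concave. For $\beta\in[\beta_{k-1},\beta_k]$, the density $p_\beta$ is a normalised geometric mean of $p_{k-1}$ and $p_k$. Hence
$$
p_{k-1}\wedge p_k\le p_\beta\le\alpha^{-1}(p_{k-1}\vee p_k).\tag{11}
$$

Let $h$ be a function on the new ladder, with ST Dirichlet form $D'$. By (11) and Cauchy–Schwarz, its restriction to the old ladder has form at most $nD'$. So for some $b\in\mathbb R$,
$$E:=\sum_{k=0}^L\mu_k((h_k-b)^2)\le nD'/\gamma.$$

Fix a new level $\beta\in(\beta_{k-1},\beta_k)$ and a point $z$. Let $j\in\{k-1,k\}$ be the endpoint with the larger density at $z$. By concavity and (11), every level between $\beta$ and $\beta_j$ has density at least $\alpha p_\beta(z)$ at $z$. Telescope $h_\beta(z)-h_j(z)$ over these levels, apply Cauchy–Schwarz, integrate, and sum. This gives
$$
\alpha\sum_{\text{new }\beta}\int(h_\beta-b)^2p_\beta\,d\lambda\le4nE+2n^2D'.
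$$
The new ST gap is therefore at least $c\gamma^2/n^2$. The new mesh is at most $1$, so Theorem 1 applies. ∎

## 5. Proof of Theorem 5

The obstruction is the logarithmic barrier found by Lee and Shen [LS], a relative of the barrier in the East model [CDG]. In their instance a different mode dominates each level. We show that the barrier survives constant overlap, while ST stays fast.

### 5.1 A lemma on permutations

For permutations of $\{0,\dots,L\}$ write $\|\sigma-\sigma'\|=\max_i|\sigma(i)-\sigma'(i)|$.

**Lemma 10.** Let $\sigma_0=\mathrm{id},\sigma_1,\dots,\sigma_T$ each move at most $m$ points, and suppose $\|\sigma_{t+1}-\sigma_t\|\le r$ for all $t$. Then $\|\sigma_T-\mathrm{id}\|\le b_mr$, where $b_m=(m+2)!/2-1$.

*Proof.* We use induction on $m$. The case $m=0$ is trivial. For $m\ge1$, call $t$ *rigid* if $\sigma_t$ moves exactly $m$ points, each by more than $r$. The permutations at the neighbouring times then move the same $m$ points.

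So during a run of rigid times, together with its neighbouring times, the image of each moved point stays in one $m$-element set and takes steps of size at most $r$. Erasing loops shows that its net displacement is at most $mr$. Hence permutations at consecutive non-rigid times differ by at most $mr$. Also $\sigma_T$ is within $mr$ of the last non-rigid permutation.

At a non-rigid time there is $\sigma_t'$ within distance $r$ of $\sigma_t$ that moves at most $m-1$ points. Indeed, either take $\sigma_t$ itself, or choose $i$ with $0<|\sigma_t(i)-i|\le r$ and take $(i\ \sigma_t(i))\circ\sigma_t$. The sequence $\sigma'$ starts at the identity and has steps of size at most $(m+2)r$. By induction,
$$\|\sigma_T-\mathrm{id}\|\le\big((m+2)b_{m-1}+m+1\big)r=b_mr.\qquad∎$$

### 5.2 The example

Let $X=\{0,\dots,L\}^2$ and $\kappa=L^{-3}$. Take $\phi(t)=e^{-t^2/2}$ in case (a) and $\phi(t)=e^{-|t|}$ in case (b). Define
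$$
\mu_k(a,z)=\frac{\phi(a-k)}{\sum_{a'=0}^L\phi(a'-k)}\cdot\frac{1\{z=a\}+\kappa}{1+N\kappa}.
$$
Case (a) is a Gibbs ladder with $H=-a$ and $\beta_k=k$. Case (b) has adjacent ratios in $[e^{-2},e^2]$. In both cases the point $(k,k)$ has mass at least $c$ under $\mu_{k-1}$ and under $\mu_k$, which gives the overlap bound.

Call $z$ the *type*. At level $0$ the types $z\ge L/3$ form one class. At level $L$ the types $z\le2L/3$ form one class. Every other class, at every level, is a single type. The kernel $T_k$ resamples $(a,z)$ from $\mu_k$ conditioned on the class of the current type.

### 5.3 ST is fast

Call $(k,a,z)$ a *core* state if $|a-k|\le1$. It has $\mu_k(a,z)\ge c\kappa$. A replica of any type can travel through all levels within the core, and it can be converted to type $\lfloor L/2\rfloor$ at one of the two ends. So each core state is joined to a fixed core state $o$ by $O(L)$ edges, each of weight at least $c\kappa^2$ in $D_{\rm ST}$. Thus
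$$(h(s)-h(o))^2\le CL\kappa^{-2}D_{\rm ST}(h)\quad\text{for every core state }s.$$
Any state $(k,a,z)$ is joined to $(k,k,z)$ by an edge of weight at least $c\kappa\,\mu_k(a,z)$. Summing over all states gives
$$\sum_k\mu_k((h_k-h(o))^2)\le CL^2\kappa^{-2}D_{\rm ST}(h).$$
Hence $\gamma_{\rm ST}\ge cL^{-8}$.

### 5.4 PT is slow

Put $\ell=\lceil L^{1/10}\rceil$, $R=\lceil L^{1/2}\rceil$ and $m=\lfloor\log L/(4\log\log L)\rfloor$. The replica at level $k$ is *far* if its type $z_k$ satisfies $|k-z_k|>\ell$. Under $\pi$ this has probability at most $2L^{-2}$.

Let $Y_k=(k-z_k)1\{|k-z_k|\le\ell\}$. These variables are independent and bounded by $\ell$. They are centred unless $k$ is within $\ell$ of an end.

Let $G$ be the set of configurations with at most $m$ far replicas and with $|\sum_{k\in I}Y_k|\le R/10$ for every interval $I$ of $R$ levels. Let $G_0\subset G$ consist of those with no far replica. A union bound and Hoeffding's inequality give
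$$
\pi(G^c)\le(3/L)^{m+1}+e^{-cL^{3/10}},\qquad\pi(G_0)=1-o(1).\tag{12}
$$

**Claim.** Along a path of PT moves that starts in $G_0$ and stays in $G$, no replica changes type.

*Proof.* Consider the path before the first type change. Label replicas by their initial levels, and let $\sigma_t(i)$ be the level of replica $i$ at time $t$. Fix $t$, and let $\mathcal B=\{i_1<\dots<i_n\}$ be the set of far replicas. Write $\sigma_t(\mathcal B)=\{j_1<\dots<j_n\}$. We first show that $|i_s-j_s|<R$ for all $s$.

Suppose this fails for some $s$. Let $I$ be the interval of $R$ levels starting at $\min\{i_s,j_s\}$, and put $\Lambda(j)=\#\{k\in I:k<j\}$. For $k\in I$, the integers
$$\#\{j\in\sigma_t(\mathcal B):j>k\}-\#\{i\in\mathcal B:i>k\}$$
are nonzero and have the same sign. Summing over $k\in I$, and using that $\sigma_t$ is a permutation, we get
$$
\Big|\sum_{i\notin\mathcal B}\big(\Lambda(\sigma_t(i))-\Lambda(i)\big)\Big|=\Big|\sum_{i\in\mathcal B}\big(\Lambda(\sigma_t(i))-\Lambda(i)\big)\Big|\ge R.\tag{13}
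$$

For $i\notin\mathcal B$ we have $\sigma_t(i)-i=Y_{\sigma_t(i)}(t)-Y_i(0)$, which has absolute value at most $2\ell$. Only $O(\ell)$ replicas start within $2\ell$ of an end of $I$. So the first sum in (13) equals
$$
\sum_{k\in I}Y_k(t)-\sum_{k\in I}Y_k(0)+O(\ell^2+m\ell).
$$
Its absolute value is at most $R/5+o(R)$, contradicting (13).

Now define a permutation $\tilde\sigma_t$ by $\tilde\sigma_t(i)=i$ for $i\notin\mathcal B$, and $\tilde\sigma_t(i)=i_s$ when $\sigma_t(i)=j_s$. It moves at most $m$ points and satisfies $\|\tilde\sigma_t-\sigma_t\|\le R$. The sequence $\tilde\sigma$ starts at the identity and has steps of size at most $3R$. Lemma 10 gives
$$
\|\sigma_t-\mathrm{id}\|\le R+3Rb_m\le L^{3/4+o(1)}.
$$
So every replica stays at distance less than $L/3$ from its type. A type change requires distance at least $L/3$, which proves the claim. ∎

Let $\Omega$ be the set of configurations reachable within $G$ from $G_0\cap\{\sum_kz_k\text{ is even}\}$. By the claim, $\sum_kz_k$ is even throughout $\Omega$. Each parity has probability at least $c$, because $z_0=0$ and $z_0=1$ both do and the levels are independent. With (12), this gives $\operatorname{Var}_\pi(1_\Omega)\ge c$.

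Every move out of $\Omega$ enters $G^c$, and the total jump rate is at most $2L+1$. By reversibility, $D_{\rm PT}(1_\Omega)\le(2L+1)\pi(G^c)$. Now (12) yields $\gamma_{\rm PT}\le L^{-c\log L/\log\log L}$. ∎
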